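\documentclass[a4paper,11pt]{amsart}
\usepackage[top=1.3in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\Ka}{K\"ahler}

\title{Locally conformally K\"ahler metrics on Kato manifolds as finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brunella and Istrati--Otiman--Pontecorvo that a Kato manifold defined by blow-ups with smooth centers is locally conformally K\"ahler. The metric is given by one formula, a finite geometric series of pull-backs of a compactly supported closed form. The gluing condition then holds identically, and positivity is read off from the first two terms. The Kato data is used as it is given, without being normalized or shrunk.
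\end{abstract}

\maketitle

\section*{Introduction}

The compact complex manifolds with a global spherical shell were described by Kato in \cite{k}. Each of them is built from two maps: a modification $\pi:\hat\BB\to\BB$ of the unit ball of $\CC^n$ over a finite set, and a holomorphic embedding $\sigma:\overline\BB\to\hat\BB$. One removes $\sigma(\BB)$ from $\hat\BB$ and identifies the two boundary spheres by $\gamma=\sigma\circ\pi$. The resulting \emph{Kato manifold} $M(\pi,\sigma)$ is never \Ka. Brunella \cite{bru} proved that for $n=2$ it is always \emph{locally conformally \Ka} (lcK), and Istrati, Otiman and Pontecorvo \cite[Section~2]{iop} carried his argument over to every dimension. This note gives a simpler proof of their result:

\begin{thm*}[see Theorem~\ref{LCK}]
If $\pi$ is a finite composition of blow-ups with smooth centers, then the Kato manifold $M(\pi,\sigma)$ has an lcK metric.
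\end{thm*}

The problem is to find a \Ka\ form which $\gamma$ multiplies by a constant near the boundary. As far as we know, the existing proofs all follow Brunella's scheme, which is to make the form Euclidean near both spheres; see also the expositions in \cite[Section~6]{ovv} and \cite[Section~25.5]{ov}. In that scheme the data is first normalized, by results of Dloussky \cite{dl}, so that $\pi\circ\sigma$ fixes the origin and $\pi$ modifies no other point. A \Ka\ form on $\hat\BB$ is made Euclidean near $\sigma(0)$ by a regularized maximum. Since this works only on a small ball, one passes to the Kato data restricted to that ball and checks that the manifold is unchanged. Finally, the form is pushed forward as a current, and a potential of this current is matched with a Euclidean one by a second regularized maximum.

We do not match the two spheres with any model. We regard $\gamma$ as a self-map of $\hat\BB$, take a closed $(1,1)$-form $\alpha$ with compact support, and put
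\begin{equation*}
\omega_t=\alpha+t\,\gamma^*\alpha+t^2\,(\gamma^2)^*\alpha+\cdots.
\end{equation*}
Then $\omega_t-t\gamma^*\omega_t=\alpha$ is zero near $\del\hat\BB$, so the gluing condition holds for every $t$. The sum is finite if $\alpha$ vanishes near the attracting point of $\gamma$. We obtain such an $\alpha$ by cutting off a \Ka\ form, and for large $t$ the second term of the sum absorbs the negativity created by the cut-off. Thus the normalization of the data, the change of ball, the currents and the two matchings of potentials are no longer needed.

Three ingredients are shared with \cite{bru} and \cite{iop}: the usual \Ka\ form on a blow-up, the Schwarz lemma, and a local potential with a strict minimum. The three lemmas in which they occur are proved below. Summing over iterates is the classical device of Poincar\'e series; on Kato manifolds, Perri \cite{p} uses the unweighted series of a holomorphic form to compute Dolbeault cohomology. Our contribution is the observation that a weighted, terminating series produces the metric.

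Section~\ref{SecKato} sets up the gluing and locates the attracting point. The theorem is proved in Section~\ref{SecLCK}. Section~\ref{SecKahler}, which is not needed for it, shows that the same formula works whenever $\hat\BB$ is \Ka, a case first treated in \cite{iopr}.

\subsection*{Notation}
Throughout, $n\geq 2$, $\BB_c\subset\CC^n$ is the open Euclidean ball of center $0$ and radius $c$, and $\BB=\BB_1$. Powers of a self-map are its iterates. We use $dd^c=2i\del\bar\del$. For a real $(1,1)$-form $\beta$, the inequalities $\beta\geq0$ and $\beta>0$ refer to the values $\beta(v,Jv)$ on non-zero tangent vectors of the ambient manifold.

\section{Kato manifolds}\label{SecKato}

\begin{defi}
A Kato data $(\pi,\sigma)$ consists of a proper holomorphic map $\pi:\hat\BB\to\BB$ from a connected complex manifold, biholomorphic over the complement of a finite set $P\subset\BB$, and of a holomorphic embedding $\sigma$ of a neighbourhood of $\overline\BB$ into $\hat\BB$.
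\end{defi}

Extend $\pi$ by the identity to a modification of $\CC^n$. Choose $R>1$ such that $\sigma$ embeds $\BB_R$ into $\hat\BB$, and put
\begin{equation*}
X:=\pi^{-1}(\BB_R),\qquad \gamma:=\sigma\circ\pi:X\to\hat\BB\subset X,\qquad F:=\pi\circ\sigma:\BB_R\to\BB.
\end{equation*}
The set $W:=\pi^{-1}(\overline\BB)-\sigma(\BB)$ is a compact connected manifold bounded by the spheres $\del_+W=\pi^{-1}(\del\BB)$ and $\del_-W=\sigma(\del\BB)$. The \emph{Kato manifold} $M(\pi,\sigma)$ is the quotient of $W$ by $x\sim\gamma(x)$, $x\in\del_+W$, with the complex structure obtained by identifying neighbourhoods of the two spheres through $\gamma$. In particular, a form $\beta$ on $X$ with $\gamma^*\beta=\beta$ near $\del_+W$ induces a smooth form on $M(\pi,\sigma)$.

We fix $r<1$ such that $P\cup F(\overline\BB)\subset\BB_r$, and a smooth real function $\chi$ with compact support in $\BB$ which equals $1$ near $\overline\BB_r$. Then $W$ is covered by the two compact sets
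\begin{equation*}
K:=\pi^{-1}(\overline\BB_r),\qquad A:=\pi^{-1}(\overline\BB-\BB_r).
\end{equation*}
By the choice of $r$, the set $\sigma(\overline\BB)$ lies in the interior of $K$, and $\gamma$ is a local biholomorphism at every point of $A$.

The following lemma is a case of the Earle--Hamilton theorem \cite{eh}. We prove it by the diameter form of the Schwarz lemma, which goes back to Landau and Toeplitz (see \cite{bmmpr}).

\begin{lem}\label{attract}
There is a point $p\in\sigma(\BB_r)$ each of whose neighbourhoods contains $\gamma^k(X)$ for all large $k$.
\end{lem}

\begin{proof}
Let $\delta_k$ be the diameter of $F^k(\overline\BB)$. For $z,w\in\BB_r$, the holomorphic map $\zeta\mapsto F^k(\zeta z/r)-F^k(\zeta w/r)$ on the unit disc vanishes at $0$ and has norm at most $\delta_k$. The Schwarz lemma at $\zeta=r$ gives $\|F^k(z)-F^k(w)\|\leq r\delta_k$. As $F(\overline\BB)\subset\BB_r$, we get $\delta_{k+1}\leq r\delta_k$. Hence the compact sets $F^k(\overline\BB)$ decrease to a single point $a\in\BB_r$. Since $\gamma^{k+2}(X)\subset\gamma^{k+1}(\hat\BB)=\sigma(F^k(\BB))$, we can take $p=\sigma(a)$.
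\end{proof}

\section{Locally conformally K\"ahler metrics: a finite geometric series}\label{SecLCK}

\begin{defi}
An lcK metric on a complex manifold is a Hermitian metric whose $(1,1)$-form $\Omega$ obeys $d\Omega=\theta\wedge\Omega$, where $\theta$ is a closed real one-form, the Lee form.
\end{defi}

\begin{thm}[\cite{bru}, \cite{iop}]\label{LCK}
Let $(\pi,\sigma)$ be a Kato data in which $\pi$ is a finite composition of blow-ups with smooth centers. Then $M(\pi,\sigma)$ has an lcK metric, whose Lee form is not exact.
\end{thm}

We prepare the form $\alpha$ in two lemmas. The first is the textbook construction of a \Ka\ form on a blow-up (cf.\ \cite[Proposition~3.24]{voisin}), applied to a cut-off of the Euclidean form.

\begin{lem}\label{blowup}
Under the hypothesis of Theorem~\ref{LCK}, there is a closed real $(1,1)$-form $\omega$ with compact support in $\hat\BB$ such that $\omega>0$ on $K$.
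\end{lem}

\begin{proof}
We use induction on the number of blow-ups, starting from $dd^c(\chi\|z\|^2)$ on $\BB$. Suppose that $\omega$ has been found on an intermediate stage $Y$, and let $\mu:Y'\to Y$ be the next blow-up. Discarding divisorial components, we may assume that its center $Z$ has codimension at least $2$. Then $Z$ lies over $P$, so $Z$ and $E=\mu^{-1}(Z)=\PP(N_Z)$ are compact.

A Hermitian metric on the normal bundle $N_Z$ induces one on $\mathcal O(-E)|_E=\mathcal O_{\PP(N_Z)}(1)$, with positive curvature along the fibers of $E\to Z$. As $\mathcal O(-E)$ is trivial off $E$, a partition of unity extends this metric to $Y'$ so that its curvature form $\eta$ has compact support. Over $\overline\BB_r$, we have $\mu^*\omega\geq0$, and the null vectors of $\mu^*\omega$ are those tangent to the fibers of $E\to Z$, on which $\eta$ is positive. By compactness of the unit tangent bundle there, $C\mu^*\omega+\eta>0$ over $\overline\BB_r$ for a large constant $C$.
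\end{proof}

The second lemma uses the potential chosen in \cite{bru}, but asks only for semipositivity.

\begin{lem}\label{hole}
Let $\omega$ be a \Ka\ form on a manifold $U$ and let $p\in U$. There is a closed $(1,1)$-form $\alpha\geq0$ on $U$ which vanishes near $p$ and equals $\omega$ outside a compact subset of $U$.
\end{lem}

\begin{proof}
In coordinates centered at $p$, write $\omega=dd^c\phi$. After subtracting from $\phi$ the real part of a holomorphic polynomial of degree at most $2$, we have $\phi(z)=H(z)+O(\|z\|^3)$, with $H$ a positive definite Hermitian form. So there are a small closed ball $D$ centered at $p$ and $\epsilon>0$ such that $\phi>\epsilon$ on $\del D$. Let $h:\RR\to\RR$ be smooth and convex, with $h'=0$ near $0$ and $h'=1$ on $[\epsilon,\infty)$, and $h'\geq 0$ everywhere. On $D$, put
\begin{equation*}
\alpha:=dd^c(h\circ\phi)=h'(\phi)\,\omega+h''(\phi)\,d\phi\wedge d^c\phi\geq0.
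\end{equation*}
This form vanishes near $p$ and equals $\omega$ near $\del D$. Extend it by $\omega$ outside $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LCK}]
Take $p$ from Lemma~\ref{attract} and $\omega$ from Lemma~\ref{blowup}, and change $\omega$ inside $U=\sigma(\BB_r)\subset K$ by Lemma~\ref{hole}. Extending by zero, we obtain a closed real $(1,1)$-form $\alpha$ on $X$ such that
\begin{equation}\label{alpha}
\alpha=0\ \text{ near }\{p\}\cup\del_+W,\qquad \alpha\geq0\ \text{ on }K,\qquad \alpha>0\ \text{ on }K-\sigma(\BB_r).
\end{equation}
For $t>1$, define
\begin{equation}\label{series}
\omega_t:=\sum_{k\geq0}t^k(\gamma^k)^*\alpha.
\end{equation}
By Lemma~\ref{attract}, only finitely many terms are non-zero. Thus $\omega_t$ is a smooth closed real $(1,1)$-form on $X$, and
\begin{equation}\label{shift}
\omega_t-t\gamma^*\omega_t=\alpha.
\end{equation}

We claim that $\omega_t>0$ on $W$ for all large $t$. Since $\gamma(K\cup A)=\sigma(\overline\BB)\subset K$, all the terms of \eqref{series} with $k\geq1$ are semipositive on $K\cup A$. On $W\cap K$ the first term $\alpha$ is positive, because $W$ does not meet $\sigma(\BB_r)$. Along $A$ the map $\gamma$ is a local biholomorphism, and
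\begin{equation*}
\gamma(A)=\sigma(\overline\BB-\BB_r)\subset K-\sigma(\BB_r).
\end{equation*}
So $\gamma^*\alpha>0$ on the compact set $A$, and therefore $\alpha+t\gamma^*\alpha>0$ on $A$ for all large $t$. As $W\subset K\cup A$, the claim follows.

Fix such a $t$. The function $f:=\chi\circ\pi$ equals $0$ near $\del_+W$ and $1$ near $\del_-W$. Put
\begin{equation*}
\Omega:=t^f\omega_t,\qquad \theta:=(\log t)\,df,
\end{equation*}
so that $\Omega>0$ on $W$, $d\theta=0$ and $d\Omega=\theta\wedge\Omega$. Near $\del_+W$ we have $\gamma^*\theta=0=\theta$ and, by \eqref{alpha} and \eqref{shift},
\begin{equation*}
\gamma^*\Omega=t\gamma^*\omega_t=\omega_t=\Omega.
\end{equation*}
Hence $\Omega$ induces an lcK metric on $M(\pi,\sigma)$ with Lee form $\theta$. A path in $W$ from $x\in\del_+W$ to $\gamma(x)$ becomes a loop on which $\theta$ has integral $\log t\neq0$, so $\theta$ is not exact.
\end{proof}

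\begin{rmk}
One form $\alpha$ serves for all large $t$, so every sufficiently large number is the period of a Lee form on this loop. For surfaces, this consequence was already noted in \cite{bru}.
\end{rmk}

\section{K\"ahler modifications}\label{SecKahler}

Some hypothesis on $\pi$ is necessary, by the examples in \cite[Section~2]{iop}. Istrati, Otiman, Pontecorvo and Ruggiero \cite[Theorem~10.3]{iopr} showed that $M(\pi,\sigma)$ is lcK exactly when $\hat\BB$ is \Ka. Formula \eqref{series} also gives the existence half of their result.

\begin{prop}[\cite{iopr}]
If $(\pi,\sigma)$ is a Kato data and $\hat\BB$ has a \Ka\ form $\kappa$, then $M(\pi,\sigma)$ has an lcK metric.
\end{prop}

\begin{proof}
The blow-ups entered the proof of Theorem~\ref{LCK} only through the form $\omega$ of Lemma~\ref{blowup}, so it suffices to find such a form. Every closed positive $(1,1)$-current on a ball has a plurisubharmonic potential (see \cite[Chapter~III, \S1]{dem}). Write $\pi_*\kappa=dd^c\psi$. By elliptic regularity, $\psi$ is smooth on $\BB-P$, so $(1-\chi)\psi$ is smooth on $\BB$. The closed form
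\begin{equation*}
\omega:=\kappa-\pi^*dd^c\big((1-\chi)\psi\big)
\end{equation*}
equals $\kappa$ on $K$ and vanishes outside the compact set $\pi^{-1}(\operatorname{supp}\chi)$, as required.
\end{proof}

\end{document}
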